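\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\let\ge\geqslant
\let\le\leqslant
\let\phi\varphi
\def\gp#1{\left\langle#1\right\rangle}

\newtheorem*{Main Theorem}{Main Theorem {\rm(Klyachko--Mazhuga \cite{KM18})}}
\newtheorem{Lemma}{Lemma}

\title{Verbally closed virtually free subgroups\\ without Lee words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Klyachko and Mazhuga proved that free groups, and many virtually free groups,
are retracts of all finitely generated groups in which they are verbally
closed. We give a short self-contained proof of their theorem, in which Lee's
test words are replaced by two elementary lemmas on reduced words.
\end{abstract}

\section{Introduction}

Let $H$ be a subgroup of a group $G$. Following \cite{MR14}, we say that $H$
is \emph{verbally closed} in $G$ if, for every word $w$ without coefficients
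and every $h\in H$, solvability of the equation
$$
w(x_1,\dots,x_r)=h
$$
in $G$ implies its solvability in $H$. We say that $H$ is \emph{algebraically
closed} in $G$ if the same implication holds for every finite system
$$
\{w_1=1,\ \dots,\ w_m=1\},\qquad\text{where }w_i\in H*F(x_1,\dots,x_r).
$$
Finally, $H$ is a \emph{retract} of $G$ if some homomorphism $G\to H$ fixes
$H$ pointwise. Retracts are algebraically closed, and algebraically closed
subgroups are verbally closed. Myasnikov and Roman'kov \cite{MR14} showed that
the three notions coincide when $G$ is free of finite rank. The following
generalisation, which we reprove, allows $G$ to be arbitrary.

\begin{Main Theorem}
Suppose that $H$ is an infinite virtually free group, that $H$ is not the
infinite dihedral group, and that all infinite abelian subgroups of $H$ are
cyclic. If $H$ is verbally closed in a group $G$, then
\begin{enumerate}
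\item[\rm1)] $H$ is algebraically closed in $G$;
\item[\rm2)] $H$ is a retract of $G$, provided that $G$ is generated by $H$
and finitely many further elements. In particular, if $G$ is finitely
generated, then so is $H$.
\end{enumerate}
\end{Main Theorem}

The difficulty is to pack a whole system into one equation. In \cite{MR14} and
\cite{KM18}, as well as in the generalisations \cite{Mazh18} and \cite{KMM18},
this is done by Lee's test words \cite{Lee02}. These refine the words of Ivanov
\cite{Iva98}, and their construction takes a paper of some thirty pages.
Bogopolski \cite{Bog22}, \cite{Bog19} obtained much more general results by
building test words in acylindrically hyperbolic groups, starting from a long
geometric analysis of the equation $x^ny^m=a^nb^m$.

Our proof uses no earlier result on test words or on equations in groups. Its
main observation (Lemma \ref{Lcount}) is that, in a free group, the equality
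\begin{equation}\label{main}
x_1^{n}x_2^{n^2}\cdots x_m^{n^m}=a_1^{n}a_2^{n^2}\cdots a_m^{n^m}
\end{equation}
forces each $x_i$ to be conjugate to $a_i$ if all these elements are products
of a fixed number of commutators and $n$ is large. This is seen by counting
occurrences of a subword. A comparison of cyclic shifts (Lemma \ref{Lshift})
then provides a common conjugator. As in \cite{Bog22}, the resulting test word
depends on the tuple being tested. This suffices for the Main Theorem, but it
does not recover the theorems of Ivanov and Lee.

Several ingredients are borrowed, although we include their proofs. The
function in Lemma \ref{Lcount} is the counting quasimorphism of Brooks
\cite{Bro81}, in the version of Epstein and Fujiwara \cite{EF97}. Tao
\cite{Tao16} used such functions to separate conjugacy classes in free groups
quantitatively, and quasimorphisms also appear in \cite{Bog22}.
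Lemma \ref{Lshift} is an explicit special case of a phenomenon established for
torsion-free hyperbolic groups by Bogopolski and Ventura \cite{BV11} (see also
\cite{MO10}). The use of $N$th powers comes from \cite{KM18}, and the recovery
of an element from its action on two noncommuting elements comes from
\cite{Mazh18}. The cyclic case and the passage from 1) to 2) are standard
(cf. \cite{BMR99}, \cite{MR14}, \cite{KM18}).

Section 2 illustrates the role of the two lemmas and is not needed for the
proof, which occupies Section 3.

Our notation is as follows. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and
$G'$ is the commutator subgroup of $G$. Elements of a free group $F$ are
identified with reduced words in a fixed basis. The length of $x$ is $|x|$,
the sign $\equiv$ means letter-by-letter equality of words, and $x\sim y$ means
that $x$ and $y$ are conjugate in $F$. We use the following textbook facts
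about free groups (see, e.g., \cite{LS77}). The shortest words in a conjugacy
class are the cyclically reduced ones, and they are cyclic shifts of one
another. No nontrivial element is conjugate to its inverse or commutes with
two noncommuting elements.

\section{Examples}

Three examples explain the form of equation \eqref{main} and the need for a
second lemma. In them, the elements $a_i$ may be taken to be commutators.

\smallskip\noindent{\bf The exponents must be different.}
The equation $x_1^nx_2^n=a_1^na_2^n$ has the solution $x_1=a_2$,
$x_2=a_2^{-n}a_1a_2^n$, which interchanges the two conjugacy classes.

\smallskip\noindent{\bf The number of commutators must be fixed before $n$.}
If $m=2$ and $a_1=a_2=a\ne1$, then \eqref{main} has the solution
$x_1=a^{n+1}$, $x_2=1$. So it is not enough that the $x_i$ lie in the
commutator subgroup.

\smallskip\noindent{\bf The conjugators may be different.}
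Let $m=3$, let $a_1,a_2,a_3$ freely generate a subgroup, and put
$g=a_1^na_2^{n^2}$. Then $(a_1^g,a_2^g,a_3)$ solves \eqref{main}. However, the
only element conjugating $(a_1,a_2)$ to $(a_1^g,a_2^g)$ is $g$, and $g$ does
not commute with $a_3$.

\section{Proof of the Main Theorem}

Fix a normal free subgroup $F$ of finite index $N$ in $H$. Thus $F\ne\{1\}$,
and $h^N\in F$ for all $h\in H$. Since infinite abelian subgroups of $H$ are
cyclic,
\begin{equation}\label{tors}
\text{\sl no nontrivial finite-order element of $H$ commutes with an
infinite-order element of $H$.}
\end{equation}

We first deduce 2) from 1). A free group of any rank embeds in
$\mathrm{GL}_2(K)$ for some field $K$: take generators whose entries are
algebraically independent over $\mathbb Q$. The induced representation then
embeds $H$ in $\mathrm{GL}_{2N}(K)$. Let $G=\gp{H,g_1,\dots,g_r}$, and consider
all equations with coefficients in $H$ that $(g_1,\dots,g_r)$ satisfies. For
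unknowns $x_i\in H$, these are polynomial conditions on the entries of the
matrices $x_i^{\pm1}$. By Hilbert's basis theorem, finitely many of the
equations imply all the others in $H$. Hence, by 1), all of them have a common
solution $(h_1,\dots,h_r)$ in $H$, and $g_i\mapsto h_i$ defines a retraction.
It remains to prove 1).

\medskip

Suppose that $F$ is cyclic, and let $C$ be its centraliser in $H$. This is a
normal subgroup of index at most two, and it is torsion-free by \eqref{tors}.
Schur's theorem says that a group whose centre has finite index has finite
commutator subgroup. So $C$ is abelian, and hence infinite cyclic. An element
$g\in H\setminus C$ would invert $C$ and commute with $g^2\in C$. This would
give $g^2=1$ and make $H$ dihedral. Thus $H=C=\gp h$.

Given a finite system solvable in $G$, replace $G$ by the subgroup generated
by $h$ and a solution; $H$ remains verbally closed. The quotient $A$ of $G/G'$
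by its torsion subgroup is now free abelian of finite rank. Choose $g\in G$
and $d\ge0$ such that $h$ and $g^d$ have the same image in $A$ and, unless
$d=0$, the image of $g$ belongs to a basis of $A$. Then $h^k\in g^{dk}G'$ for
some $k\ge1$. So an equation
$$
x^{dk}[y_1,z_1]\cdots[y_l,z_l]=h^k
$$
is solvable in $G$, and therefore in $\gp h$. This forces $d=1$. Hence some
homomorphism $G\to A\to H$ fixes $h$, and it takes our solution to a solution
in $H$.

\medskip

From now on, $F$ is nonabelian, and $s,t$ are two distinct elements of its
basis.

\begin{Lemma}\label{Lcount}
Let $k,l,m\ge1$ and $n>30km(l+1)$ be integers. Suppose that each of
$a_1,\dots,a_m,x_1,\dots,x_m$ is a product of $k$ commutators in $F$, and that
$|a_i|\le l$ for all $i$. If \eqref{main} holds, then $x_i\sim a_i$ for
all~$i$.
\end{Lemma}

\begin{proof}
Otherwise, let $j$ be the largest index with $x_j\not\sim a_j$. Let $u$ and
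$v$ be cyclically reduced conjugates of these two elements, named so that
$|u|\ge|v|$. Then $u\ne1$, $u\not\sim v$, and $|v|\le l$. For $g\in F$, let
$c(g)$ be the largest number of pairwise disjoint occurrences of $u$ in the
reduced word $g$, and put
$$
q(g)=c(g)-c(g^{-1}).
$$
We estimate $q(u^r)-q(v^r)$, where $r=n^j$, from both sides.

A subword of $u^{-r}$ of length $|u|$ is a cyclic shift of $u^{-1}$, so it is
not $u$. Hence $q(u^r)=r$. If $|v|=|u|$, then $c(v^r)=0$ for a similar reason.
If $|v|<|u|$, then $c(v^r)\le r|v|/|u|\le rl/(l+1)$. In both cases,
\begin{equation}\label{lower}
q(u^r)-q(v^r)\ge\frac{n^j}{l+1}.
\end{equation}

If there is no cancellation in a product $gh$, then $c(gh)-c(g)-c(h)$ is $0$
or $1$, and so $|q(gh)-q(g)-q(h)|\le1$. In general, $g\equiv g_1p$,
$h\equiv p^{-1}h_1$, and $g_1h_1$ is reduced. Applying the last inequality to
these three products and using $q(p^{-1})=-q(p)$, we obtain
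$$
|q(gh)-q(g)-q(h)|\le3\qquad\text{for all }g,h\in F.
$$
Consequently, the values of $q$ on conjugate elements differ by at most $6$.
So $|q|\le9$ on commutators, and $|q|\le12e$ on products of $e$ commutators.

Put $\delta_i=q\bigl(x_i^{n^i}\bigr)-q\bigl(a_i^{n^i}\bigr)$. Then
\begin{itemize}
\item $|\delta_1+\dots+\delta_m|\le6(m-1)$ by \eqref{main};
\item $|\delta_i|\le6$ for $i>j$, because $x_i\sim a_i$;
\item $|\delta_i|\le24kn^{j-1}$ for $i<j$, because $x_i^{n^i}$ and $a_i^{n^i}$
are products of $kn^i$ commutators.
\end{itemize}
Therefore $|\delta_j|\le30k(m-1)n^{j-1}$, and
$$
q(u^r)-q(v^r)\le|\delta_j|+12\le30kmn^{j-1}.
$$
This contradicts \eqref{lower}, since $n>30km(l+1)$.
\end{proof}

\begin{Lemma}\label{Lshift}
Suppose that $a_0\in F$ begins and ends with $s$, and that each of
$a_1,\dots,a_m\in F$, where $m\ge1$, begins and ends with $t$. Put
$d=|a_1\cdots a_m|+2$. If $x_0,\dots,x_m\in F$ satisfy
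$$
x_i\sim a_i,\qquad x_ix_j\sim a_ia_j\quad(0\le i,j\le m),\qquad
x_0^dx_1\cdots x_m\sim a_0^da_1\cdots a_m,
$$
then there is $f\in F$ such that $x_i^f=a_i$ for all $i$.
\end{Lemma}

\begin{proof}
Conjugate the tuple $(x_0,\dots,x_m)$ so that $\sum|x_i|$ is minimal. We show
that then $x_i=a_i$. Note that any product of the words $a_i$ is cyclically
reduced as written.

Suppose that some $x_i$ begins with a letter $z$ and ends with $z^{-1}$, so
that $|x_i|>|a_i|$. Then every $x_j$ begins with $z$ or ends with $z^{-1}$.
Indeed, otherwise $x_ix_j$ would be cyclically reduced as written and longer
than its conjugate $a_ia_j$. So conjugation by $z$ shortens $x_i$ and
lengthens no $x_j$, contrary to minimality. Thus all $x_i$ are cyclically
reduced, and $|x_i|=|a_i|$.

The words $A\equiv a_0^da_1\cdots a_m$ and $X\equiv x_0^dx_1\cdots x_m$,
written without cancelling, are conjugate and have the same length. As $A$ is
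cyclically reduced, $X$ is a cyclic shift of it:
$$
A\equiv PQ,\qquad X\equiv QP.
$$
Suppose that $P$ and $Q$ are both nonempty, so that $P$ begins with $s$ and
$Q$ ends with $t$. Since $2|a_0|\le|A|\le2(d-1)|a_0|$, the shorter of them has
length at most $(d-1)|a_0|$, and the longer has length at least $|a_0|$.

If $|P|\le|Q|$, then $P$ is a prefix of $a_0^{d-1}$, and $x_0$ is a prefix of
$Q$. So $a_0P$ and $Px_0$ are prefixes of $A$ of the same length, whence
$x_0=a_0^P$. Together with $X=A^P$, this gives
$x_1\cdots x_m=P^{-1}a_1\cdots a_mP$. But the right-hand side is reduced as
written and is longer than the left-hand side.

If $|Q|\le|P|$, then, in the same way, $x_0Q$ and $Qa_0$ are prefixes of $X$,
whence $x_0=Qa_0Q^{-1}$. Again the right-hand side is reduced as written and
is too long.

So $P$ or $Q$ is empty, $X\equiv A$, and $x_i=a_i$ for all $i$.
\end{proof}

Together, these lemmas produce the test word.

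\begin{Lemma}\label{Ltest}
Let $D$ be a finitely generated group, and let $\psi\colon D\to H$ be a
homomorphism whose image contains $s$ and $t$. Then there is $w\in D$ such
that every homomorphism $\phi\colon D\to H$ with $\phi(w)=\psi(w)$ becomes
equal to $\psi$ after composition with an inner automorphism of $H$.
\end{Lemma}

\begin{proof}
Let $V=\gp{g^N\mid g\in D}$. Every homomorphism $D\to H$ maps $V$ into $F$,
and $V'$ is normal in $D$. Choose $\sigma,\tau\in D$ with $\psi(\sigma)=s$ and
$\psi(\tau)=t$. The elements
$$
\alpha=\sigma^N\tau^N\sigma^{-2N}\tau^{-N}\sigma^N
\quad\text{and}\quad
\beta_M=\tau^M\sigma^N\tau^{-2M}\sigma^{-N}\tau^M\qquad(M=N,2N,\dots)
$$
belong to $V'$. Take a finite generating set $Y$ of $D$ containing $1$, and put
$$
E=\{\alpha^y,\ \beta_N^{\,y}\mid y\in Y\}\subseteq V'.
$$
Fix a multiple $M$ of $N$ exceeding $|\psi(e)|$ for all $e\in E$. Let
$v_0=\alpha$ and $v_1=\beta_M$, and let $v_2,\dots,v_m$ be the elements
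$\beta_Me\beta_M$ with $e\in E$. By the choice of $M$, the reduced form of
$t^M\psi(e)t^M$ begins and ends with $t$. Hence the words $a_i=\psi(v_i)$ are
as required in Lemma \ref{Lshift}. With $d$ as in that lemma, list the elements
$$
v_i,\qquad v_iv_j\quad(0\le i,j\le m),\qquad v_0^dv_1\cdots v_m
$$
as $u_1,\dots,u_p$. They lie in $V'$, so, for some $k$, each is a product of
$k$ commutators of elements of $V$. Put
$$
w=u_1^nu_2^{n^2}\cdots u_p^{n^p},\qquad
\text{where }n>30kp\bigl(\max_i|\psi(u_i)|+1\bigr).
$$

Suppose that $\phi(w)=\psi(w)$. All the $\phi(u_i)$ and $\psi(u_i)$ are
products of $k$ commutators in $F$, so $\phi(u_i)\sim\psi(u_i)$ by
Lemma \ref{Lcount}. By Lemma \ref{Lshift}, after composing $\phi$ with a
conjugation, we have $\phi(v_i)=\psi(v_i)$ for all $i$. Therefore $\phi$ and
$\psi$ agree on $E$.

Let $y\in Y$. Since $\alpha,\alpha^y,\beta_N,\beta_N^{\,y}\in E$, the element
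$h=\phi(y)\psi(y)^{-1}$ commutes with $\psi(\alpha)$ and $\psi(\beta_N)$.
These two elements of $F$ do not commute, as their two products begin with
different letters. So the element $h^N\in F$ is trivial, and $h=1$ by
\eqref{tors}. Thus $\phi$ and $\psi$ agree on $Y$, and hence on $D$.
\end{proof}

We can now finish the proof of 1). Suppose that a system
$$
\{w_i(x_1,\dots,x_r,h_1,\dots,h_p)=1\mid i=1,\dots,m\}
$$
with coefficients $h_j\in H$ has a solution $(g_1,\dots,g_r)$ in $G$. We
include $s$ and $t$ among the $h_j$, whether or not they occur in the system.
Replacing each $h_j$ by a new letter $z_j$, regard the $w_i$ as elements of
the free group $\Phi=F(x_1,\dots,x_r,z_1,\dots,z_p)$. The homomorphism
$$
\psi\colon\Phi\to G,\qquad x_i\mapsto g_i,\quad z_j\mapsto h_j,
$$
sends each $w_i$ to $1$, so it maps $D=\gp{w_1,\dots,w_m,z_1,\dots,z_p}$ into
$H$. Let $w\in D$ be given by Lemma \ref{Ltest} for the restriction of $\psi$
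to $D$. The equation
$$
w(x_1,\dots,x_r,z_1,\dots,z_p)=\psi(w)
$$
is solvable in $G$, and its right-hand side lies in $H$. By verbal closedness,
there is a homomorphism $\phi\colon\Phi\to H$ with $\phi(w)=\psi(w)$. By
Lemma \ref{Ltest}, after a conjugation, $\phi$ agrees with $\psi$ on $D$. That
is, $\phi(z_j)=h_j$ and $\phi(w_i)=1$. Hence $(\phi(x_1),\dots,\phi(x_r))$
solves the system in $H$, and the theorem is proved.\qed

\end{document}
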